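# A short proof of entropy stability for Bowen–Series-like maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alsedà, Juher, Los and Mañosas proved that every Bowen–Series-like map of a geometric presentation of a surface group is conjugate to a map of constant slope, that its entropy is the volume entropy of the presentation, and that this number is given by a computable polynomial. We give a short proof of the whole theorem. A path-crossing argument shows that the Patterson measure of the word metric linearises all the maps at once, and the equality of entropies follows by counting. The polynomial comes from a linear system read directly from the relators.

## 1. Introduction

### Setting

Let $\Sigma$ be a closed surface, orientable or not, with $\chi(\Sigma)<0$. Let $P$ be a *geometric* presentation of $G=\pi_1(\Sigma)$, that is, one whose Cayley 2-complex is homeomorphic to the plane. Let $\mathcal X$ consist of the $N$ generators and their inverses, let $\Gamma$ be the Cayley graph, and let $|g|$ denote word length.

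As in [1], relators have length at least 3. (This is used only for the polynomial, and it loses nothing. A shorter relator is removed by erasing one of its edges, which merges two faces and leaves word length unchanged.)

Put
$$\sigma_m=\#\{g:|g|=m\},\qquad f(t)=\sum_{m\ge0}\sigma_mt^m,\qquad \lambda=\lim_{m\to\infty}\sigma_m^{1/m}.$$
The volume entropy is $h_{\rm vol}(G,P)=\log\lambda$.

For $x\in\mathcal X$, the *cylinder* $C_x\subset\partial G=S^1$ is the set of limits of geodesic rays from $1$ with first letter $x$. Call $\Phi:S^1\to S^1$ *admissible* if there are a partition of $S^1$ into arcs $I_1,\dots,I_k$ and letters $x_j\in\mathcal X$ such that
$$I_j\subset C_{x_j}\qquad\text{and}\qquad \Phi(z)=x_j^{-1}z\quad\text{for }z\in I_j .$$

The *Bowen–Series-like maps* $\Phi_\Theta$ of [1] are admissible by construction. There $x_1,\dots,x_{2N}$ is the planar cyclic order of $\mathcal X$, one chooses $\theta_j\in C_{x_{j-1}}\cap C_{x_j}$, and $I_j$ is the subarc $[\theta_j,\theta_{j+1})$ of $C_{x_j}$.

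As in [1], topological entropy is given by the standard formula for piecewise monotone maps [12]:
$$h_{\rm top}(\Phi)=\lim_{m\to\infty}\frac1m\log X_m .$$
Here $X_m$ is the number of nonempty *itinerary sets* $\bigcap_{i=0}^{m-1}\Phi^{-i}(I_{j_i})$.

### The polynomial

For each relator of length $n$, draw an $n$-gon whose sides are labelled by its letters. These polygons glue up to a closed surface, so each generator labels exactly two sides. In total there are $2N$ sides and $2N$ corners, which we call *cells*. We use the following notation.

- For a side $s$, let $s'$ be the other side labelled by the same generator.
- For a cell $c$, let $c^*$ be the antipodal cell of its polygon. When $n$ is odd, corners are antipodal to sides.
- For cells $b,c$ of one polygon, let $\rho(b,c)$ be the length of a shortest boundary path between them. It is $0$ if they touch.
- Let $e(c)=\lfloor (n-1)/2\rfloor$ for a corner of an $n$-gon, and $e(c)=\lfloor (n-2)/2\rfloor$ for a side.

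Consider the following $4N+1$ linear equations in the unknowns $y$ and $y_c$:
$$y=\sum_{c\text{ in the polygon of }v}t^{\rho(c,v)}\,y_c\qquad\text{for each corner }v,\tag{1}$$
$$y_{s'}=t^{\rho(s^*,s)}\,y_{s^*}\qquad\text{for each side }s,\tag{2}$$
$$y=1+\sum_{c}\big(t+t^2+\dots+t^{e(c)}\big)\,y_c .\tag{3}$$
The bracket in (3) is zero if $e(c)=0$. Let $M(t)$ be the coefficient matrix of the system. Let $M_0(t)$ be obtained by deleting the row of (3) and the column of $y$. Define
$$Q_P=\frac{\det M}{\gcd(\det M,\det M_0)}\in\mathbb Z[t].$$

**Theorem.** *Let $P$ be a geometric presentation of $G$.*

**(A)** *There is a homeomorphism $\psi:S^1\to\mathbb R/\mathbb Z$ such that, for every admissible $\Phi$, the map $\psi\Phi\psi^{-1}$ is affine with slope $\pm\lambda$ on each $\psi(I_j)$.*

**(B)** *Every admissible $\Phi$ satisfies $h_{\rm top}(\Phi)=h_{\rm vol}(G,P)=\log\lambda$.*

**(C)** *The number $1/\lambda$ is the smallest root of $Q_P$ in $(0,1)$.*

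Parts (B) and (C) give Theorem A(a) of [1], and part (A) gives Theorem A(b).

### Previous work

The maps go back to Bowen and Series [5]. Los [10] proved (B) for one Markov map attached to each geometric presentation. Abrams, Katok and Ugarcovici [3] proved that entropy is constant in the family attached to the $(8g-4)$-gon. They did so by showing that one conjugacy linearises the whole family, and we follow the same order of deduction.

The general theorem is due to Alsedà, Juher, Los and Mañosas [1], and is surveyed in [2]. Theirs is the only proof I know. Starting from the results of [10] on geodesics and bigons, it describes all geodesics between two vertices as a "gallery" and deduces $\sigma_m\le X_m\le m\sigma_m$. It obtains the conjugacy from transitivity and the Milnor–Thurston constant slope theorem. It obtains the polynomial from kneading theory, after constructing parameters at which the two orbits of each discontinuity merge.

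### What is new

The proof below needs none of these steps, and it imports no lemma from [1] or [10].

For (A) and (B), the new observation is that $x^{-1}$ multiplies the Patterson measure on $C_x$ by *exactly* $\lambda$. The construction of the measure is Patterson's [13]. For general word metrics, Coornaert [8] gives the scaling only up to a bounded factor. Exactness comes from planarity, through a crossing argument that Los [10] used to show that cylinders are connected. As a by-product, the conjugacy is independent of $\Theta$ for every geometric presentation.

For (C), the system (1)–(3) replaces the computation of cyclic orders, minimal bigons and kneading invariants. Rationality of $f$ is classical (Cannon [7]; see Floyd and Plotnick [9] for planar groups), but we do not use it. Versions of Lemma 3 are also known [1, 4, 10], and we prove it directly by a minimal counterexample.

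### Standard background

The quotient of the Cayley complex by $G$ is a closed surface homeomorphic to $\Sigma$. A hyperbolic metric on it identifies the Cayley complex with the open disc $\mathbb D$, and $\partial G$ with $\partial\mathbb D$. The group acts on $\overline{\mathbb D}$ by homeomorphisms. We use the Jordan curve theorem and the following textbook facts (see [6, III.H.3] for boundaries).

- **(F1)** Every $G$-orbit in $S^1$ is dense in $S^1$, and $\lambda>1$.
- **(F2)** Geodesic rays of $\Gamma$ converge in $\overline{\mathbb D}$ to the boundary points they represent. Every $z\in S^1$ is the limit of a geodesic ray from $1$.
- **(F3)** There is a constant $K$ with the following property. If a vertex $g$ lies on a geodesic ray from $1$ to $z$, then every geodesic from $1$ to a vertex sufficiently near $z$ passes within distance $K$ of $g$.

Since $\sigma_{m+n}\le\sigma_m\sigma_n$, we have $\sigma_m\ge\lambda^m$. Thus $f$ converges for $|t|<1/\lambda$, and
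$$f(t)\to\infty\quad\text{as }t\uparrow1/\lambda.\tag{4}$$

## 2. Conjugacy and entropy

For $x\in\mathcal X$, let $D_x=\{h\in G:|x^{-1}h|=|h|-1\}$. This is the set of vertices reached by some geodesic from $1$ with first letter $x$. Let $U_x$ be the set of points of $S^1$ that have a neighbourhood in $\overline{\mathbb D}$ all of whose vertices lie in $D_x$.

**Lemma 1.** *The set $C_x\setminus U_x$ has at most three points.*

*Proof.* Let $z,z'\in C_x$ be distinct, and take geodesic rays from $1$ to them with first letter $x$. The two tails issuing from their last common vertex, together with $z$ and $z'$, form a simple arc $L$. This arc avoids $1$, and all its vertices lie in $D_x$.

The set $\overline{\mathbb D}\setminus L$ has two components, each containing one arc of $S^1\setminus\{z,z'\}$. Let $W$ be the component not containing $1$. A geodesic from $1$ to a vertex $h\in W$ meets $L$ at a vertex $u$. Replacing its part from $1$ to $u$ by a geodesic with first letter $x$ shows that $h\in D_x$. Hence one of the two open arcs between $z$ and $z'$ lies in $U_x$.

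If $C_x\setminus U_x$ contained four points, this would fail for the first and third of them in cyclic order. ∎

**Lemma 2.** *There is a probability measure $\mu$ on $S^1$, with full support and no atoms, such that*
$$\mu(x^{-1}A)=\lambda\,\mu(A)\qquad\text{for all }x\in\mathcal X\text{ and all Borel }A\subset C_x.\tag{5}$$

*Proof.* For $0<t<1/\lambda$, define a probability measure on $\overline{\mathbb D}$ by
$$\mu_t=\frac1{f(t)}\sum_{h\in G}t^{|h|}\delta_h .$$
Let $\mu$ be a weak limit along a sequence $t\uparrow1/\lambda$. By (4), it is supported on $S^1$. It has the following property.

> $(*)$ Let $W\subset\overline{\mathbb D}$ be open, $g\in G$ and $n\in\mathbb R$. If $|g^{-1}h|\le|h|-n$ for all vertices $h\in W$, then $\mu(g^{-1}A)\ge\lambda^n\mu(A)$ for all Borel $A\subset W$. Equality throughout the hypothesis gives equality in the conclusion.

Indeed, the hypothesis says that $g_*\mu_t\ge t^{-n}\mu_t$ on $W$, with equality in the second case. Integrate nonnegative continuous functions with compact support in $W$ and pass to the limit.

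*Full support.* Take $W=\overline{\mathbb D}$ and $n=-|g|$ in $(*)$. This shows that the support of $\mu$ is $G$-invariant. By (F1) it is all of $S^1$.

*No atoms.* Let $g$ lie on a geodesic ray from $1$ to $z$. By (F3), $|g^{-1}h|\le|h|-|g|+2K$ for all $h$ near $z$. So $(*)$ gives $1\ge\lambda^{|g|-2K}\mu(\{z\})$. Letting $|g|\to\infty$ gives $\mu(\{z\})=0$.

*Scaling.* The equality case of $(*)$, with $g=x$ and $n=1$, gives (5) for $A\subset U_x$. The finite sets $C_x\setminus U_x$ and $x^{-1}(C_x\setminus U_x)$ are null, so (5) holds for all Borel $A\subset C_x$. ∎

**Proof of (A).** Fix $z_0\in S^1$ and put $\psi(z)=\mu([z_0,z])\bmod 1$. Since $\mu$ has full support and no atoms, $\psi$ is a homeomorphism taking $\mu$ to Lebesgue measure. By (5), the homeomorphism $\psi x_j^{-1}\psi^{-1}$ multiplies the length of every subarc of $\psi(I_j)$ by $\lambda$. It is therefore affine there, with slope $\pm\lambda$. ∎

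**Proof of (B).** If $A$ is an itinerary set of length $m$, then $m$ applications of (5) give $\lambda^m\mu(A)=\mu(\Phi^mA)\le1$. These sets cover $S^1$, so $X_m\ge\lambda^m$.

For the upper bound, let $E$ be the set of points $g\theta$, where $|g|<m$ and $\theta$ is an endpoint of some $I_j$. Let $J$ be a component of $S^1\setminus E$. Suppose that $\Phi^i$ agrees on $J$ with some $g^{-1}$, where $|g|\le i<m$. Then the arc $g^{-1}J$ contains no endpoint, so it lies in a single $I_j$. Hence $\Phi^{i+1}=(gx_j)^{-1}$ on $J$.

By induction, all points of $J$ have the same itinerary of length $m$. Counting the components $J$ and the points of $E$, we obtain
$$\lambda^m\le X_m\le2\,\#E\le2k(\sigma_0+\dots+\sigma_{m-1}).$$
Both bounds have exponential growth rate $\lambda$. ∎

## 3. The polynomial

This section is independent of Section 2. We show that word length has a single minimum and a single maximum on each face, and then count faces according to the position of the minimum.

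Every vertex of $\Gamma$ has degree $2N$. If $P$ has $r\ge1$ relators, then $1-N+r=\chi(\Sigma)<0$. So $N\ge3$, and $N=3$ forces a single relator, of length 6. Hence
$$2N\ge8,\qquad\text{or}\qquad 2N=6\text{ and }\Gamma\text{ is bipartite.}\tag{6}$$

Moreover, $\Gamma$ has no loops or multiple edges. To see this, let an embedded cycle of length $\ell$ have $n_0$ vertices, $n_1$ edges and $n_2$ faces in its interior. Then $6n_0\le2n_1$ and $3n_2\le2n_1+\ell$. Euler's formula gives $3=3(n_0-n_1+n_2)\le\ell$.

Call $|w|$ the *height* of the vertex $w$. An edge $wa$ is *down*, *level* or *up* at $w$ according as $|a|-|w|$ is $-1$, $0$ or $1$.

A *lens* is an embedded cycle made of two geodesics of equal length from a common vertex, whose other ends coincide or are joined by an edge. The two geodesics are its *flanks*, and their starting vertex is its *base*. A lens *encloses* the vertices that lie strictly inside it.

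**Lemma 3.**

1. *No lens encloses a vertex.*
2. *At each vertex $w\ne1$, the edges that are not up form a consecutive block in the cyclic order. The block consists of one or two down edges, with at most one level edge added at each end.*

*Proof.* Choose a down edge at every vertex other than $1$. These edges form a spanning tree $T$, whose paths to $1$ are geodesics.

Fix $w\neq1$. Let $Y$ be the union of the non-up edges at $w$ and the $T$-paths from their other ends to $1$. These paths avoid $w$. Every cycle of $Y$ passes through $w$, so some angle at $w$ belongs to the unbounded face of $Y$. Starting from this angle, list the non-up edges in cyclic order as $wa_1,\dots,wa_p$.

Suppose that $i<j$ and that at least one of $wa_i,wa_j$ is down. These two edges and the $T$-path from $a_i$ to $a_j$ form a lens $Z_{ij}$, based at its lowest vertex. The starting angle is outside $Z_{ij}$, so the angle from $wa_i$ to $wa_j$ is inside.

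*Claim: if no $Z_{ij}$ encloses a vertex, then statement 2 holds at $w$, and $wa_1,\dots,wa_p$ is the block in order.*

An edge at $w$ strictly between $wa_i$ and $wa_j$ must end at a vertex of $Z_{ij}$ other than $w,a_i,a_j$. There are two cases.

- If both edges are down, these vertices have height at most $|w|-2$. So there is no edge in between.
- If one edge is level, these vertices have height at most $|w|-1$. So every edge in between is down.

The first case shows that there are at most two down edges and that they are consecutive. The second shows that each level edge is adjacent to the nearest down edge in the list. This proves the claim.

It remains to prove statement 1. Suppose it fails, and take a lens $Z$ enclosing the least positive number of vertices. After a translation, its base is $1$. Let $\Delta$ be the closed disc bounded by $Z$. Choose $T$ so that the down edges selected at vertices of $Z$ lie in $Z$. Then the $T$-path from any vertex of $\Delta$ to $1$ stays in $\Delta$.

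Let $w$ be a highest vertex enclosed by $Z$. Its lenses $Z_{ij}$ lie in $\Delta$ and pass through $w$. They therefore enclose fewer vertices than $Z$, and hence none. By the claim, $w$ has at most two down edges and at most two level edges.

The up edges at $w$ end on $Z$, which has at most two vertices of each height. Thus $w$ has degree at most 6. If $\Gamma$ is bipartite, there are no level edges and the degree is at most 4. This contradicts (6). ∎

**Lemma 4.** *The boundary of each face is an embedded cycle. It consists of a* bottom *and a* top, *each a vertex or a level edge, joined by two paths along which height strictly increases. Each level edge is the top of one of its two faces and the bottom of the other.*

*Proof.* Take a corner of a face $F$ at a highest vertex $w$ of $F$. Neither edge of this corner is up. The block of Lemma 3 has at most four edges and the degree is at least six. So the corner is the angle from $wa_i$ to $wa_{i+1}$ for some $i$, and at least one of these two edges is down.

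Therefore $F$ lies inside the lens $Z=Z_{i,i+1}$ and contains its highest vertex or edge. By Lemma 3, the inside of $Z$ is a polygon cut up by diagonals, and $F$ is one of the pieces. No diagonal joins two vertices of the same flank, because the flanks are geodesics.

So either $\partial F=Z$, or $\partial F$ descends one flank, crosses one diagonal and ascends the other flank. Both cases have the stated shape. In the second case, the bottom is the diagonal if it is level, and is its lower end otherwise.

Finally, by Lemma 3, a level edge lies between a down edge and an up edge at either endpoint. In the face it shares with the down edge it is not the bottom, so it is the top. In the other face it is not the top, so it is the bottom. ∎

**Proof of (C).** Every face is a lift of one relator polygon, so each of its corners and sides has a *type*, which is one of the $4N$ cells. For each cell $c$, define the formal power series
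$$f_c(t)=\sum_{F\text{ with bottom of type }c}t^{\,\text{height of the bottom of }F}.$$
The two ascending paths in Lemma 4 have equal length. So if the bottom of a face has type $c$, then its top has type $c^*$. Also, its corner of type $v$ lies at height $\rho(c,v)$ above the bottom.

We check that $y=f$ and $y_c=f_c$ solve the system.

*Equation (1).* Every vertex of $\Gamma$ carries exactly one corner of type $v$. Sum $t^{\text{height}}$ over these corners, sorted by the type of the bottom of their face.

*Equation (2).* An edge that has type $s$ in one face has type $s'$ in the adjacent face. By Lemma 4, it is the top of the first face exactly when it is the bottom of the second. Each side of (2) is the sum of $t^{\text{height}}$ over the edges for which this happens.

*Equation (3).* Call a corner of a face *mixed* if exactly one of its two edges is down at its vertex. By Lemma 3, there are exactly two mixed corners at each vertex $w\ne1$, and there are none at $1$.

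Within a face, the mixed corners are all the corners except those on the bottom and, when the top is a vertex, that vertex. If the bottom has type $c$, there are thus two mixed corners at each of the heights $1,\dots,e(c)$ above it, and no others. Summing $t^{\text{height}}$ over all mixed corners in these two ways gives
$$2(f-1)=2\sum_c\big(t+\dots+t^{e(c)}\big)f_c ,$$
which is (3).

At $t=0$ the system has a unique solution. Indeed, (3) gives $y=1$. Since $\rho(s^*,s)\ge1$, equation (2) gives $y_s=0$ for every side. Then (1) gives $y_v=1$ for every corner. Hence $\det M(0)\neq0$, and Cramer's rule yields
$$f=\pm\frac{\det M_0}{\det M}=\frac{R}{Q_P},$$
where $R$ is a polynomial with no root in common with $Q_P$.

The identity $Q_Pf=R$ holds for $|t|<1/\lambda$, so $Q_P$ has no root there. By (4), $Q_P(1/\lambda)=0$. Since $\lambda>1$, this root lies in $(0,1)$. ∎

The proof of the theorem is complete.

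## 4. Examples

**Even relators.** Suppose the relators have lengths $2\ell_1,\dots,2\ell_r$. Equations (1) and (2) are solved by taking $y_s=0$ on all sides, and
$$y_v=\frac{y}{(1+t)(1+t+\dots+t^{\ell_i-1})}$$
at the corners of the $i$-th polygon. Equation (3) then gives the closed formula
$$\frac1{f(t)}=1-\sum_{i=1}^r\frac{2\ell_i\,(t-t^{\ell_i})}{(1+t)(1-t^{\ell_i})}.$$
It yields the following polynomials.

| Relator polygons | Polynomial | Agrees with |
|---|---|---|
| one octagon | $t^4-6t^3-6t^2-6t+1$ | [1] |
| a hexagon and a square | $t^4-7t^3-12t^2-7t+1$ | [1] |
| $2g-1$ squares | $t^2-(8g-6)t+1$ | [3] |

**Two pentagons.** Take $y_v=u$ at every corner and $y_s=t^2u$ on every side, so that (2) holds. Equations (1) and (3) become
$$y=(1+2t+4t^2+2t^3+t^4)\,u,\qquad y=1+10(t+t^2+t^3)\,u .$$
This gives $t^4-8t^3-6t^2-8t+1$, the polynomial obtained in [1] from a kneading determinant.
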